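# Renormalised multi-index models for rough noise under optimal moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruned and Linares constructed multi-index models for subcritical scalar semilinear equations driven by smooth noise, with estimates that are not uniform in the smoothing. We choose their counterterm so that the models converge when the smoothing is removed. We also prove an invariance principle for noise with only $p$ moments. For a white noise limit in scaled dimension $D$, the only condition on $p\ge2$ is that the equation be subcritical at regularity $-D/2-D/p$. This means $p>6$ for generalised KPZ, $p>10$ for $\Phi^4_3$, and $p>2$ for the two-dimensional generalised parabolic Anderson model. These thresholds are optimal.

## 1. Introduction

Consider the scalar equation
$$\mathcal Lu=a^0(\mathbf u)+\sum_{l\in L}a^l(\mathbf u)\,\xi_l+c(\mathbf u),$$
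where $\mathbf u$ collects $u$ and its derivatives of order less than that of $\mathcal L$. The main theorem of [BL] states that, for smooth $\xi$ and any admissible counterterm $c$, this equation has a smooth model $Z(\xi,c)$ indexed by multi-indices. Removing the smoothness assumption is left open there.

**Previous results.**

- Multi-index models have been estimated uniformly in the smoothing for particular equations, using a spectral gap inequality. See [LOTT, Te] for a quasilinear equation, [BOT] for $\Phi^4$, [GT] for reaction–diffusion equations and [Se] for Yang–Mills.
- For tree-based models, general convergence theorems are due to Chandra–Hairer [CH], under cumulant bounds, and to Hairer–Steele [HS] and Bailleul–Hoshino [BH], under a spectral gap inequality. The flow approach [Du, CF] uses cumulant bounds, as do the invariance principles [HSh, SX]. All these hypotheses require high moments of the noise.
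- A sharp moment threshold is known for directed polymers, a discretisation of the *linear* stochastic heat equation. There it is six moments [DZ].

**What is new.** Theorem A removes the smoothness assumption from the theorem of [BL], under explicit power-counting conditions that are automatic for white noise. Theorem B proves convergence in law of the whole model for noise with $p$ moments. Theorem C shows that the range of $p$ is optimal.

To my knowledge, Theorems B and C have no counterpart for trees either. They do not follow by truncating the noise and applying [CH, HS, BH], which require all composite symbols to have degree above $-D/2$. For generalised KPZ with $6<p\le12$, the noise in general converges only at regularity $-3/2-\delta$ with $\delta>3/p$. The symbol $\xi\,K*\xi$ then has degree $-1-2\delta<-3/2=-D/2$.

**Method.** We use the effective force of Kupiainen [Ku] and Duch [Du]; see also [CF, BM, FG]. We bound its fluctuations by Rosenthal's inequality, with a different homogeneity in each $L^q$. Homogeneities that depend on integrability also appear in [BH]. A deterministic argument then converts these bounds into model bounds.

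Like [BL], this paper concerns models and does not develop a solution theory. Our hypotheses on the noise do not contain the whole spectral gap class.

## 2. Setting and results

### 2.1. Multi-indices

Fix a scaling $\mathfrak s\in[1,\infty)^d$. Put $|\mathfrak s|=\sum\mathfrak s_i$, $|n|=\sum\mathfrak s_in_i$ for $n\in\mathbb N^d$, and $|x|=\max|x_i|^{1/\mathfrak s_i}$. Balls and degrees of polynomials refer to this scaling. Inequalities between multi-indices are componentwise, and $m>n$ means $m\ge n$, $m\ne n$. Let $r_j=2^{-j}$. Let $\psi_x^r$ be the $L^1$-preserving rescaling of $\psi$ to scale $r$, centred at $x$, and $\psi^r=\psi_0^r$.

The noise depends only on the coordinates in a fixed nonempty set $I$, and $D=\sum_{i\in I}\mathfrak s_i$. This includes time-independent noise.

The kernel is $K=\sum_{j\ge0}K_j$, with $K_j$ smooth, supported in $B(0,r_j)$, and $|\partial^nK_j|\lesssim r_j^{\eta-|\mathfrak s|-|n|}$ for all $n$. Here $\eta>0$ is the order of $\mathcal L$. Let $O=\{n:|n|<\eta\}$.

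Let $L$ be a finite set of noise labels with exponents $\alpha_l<0$, and put $\alpha_0=0$. Let $V\subset(L\cup\{0\})\times\mathbb N^O$ list the pairs $(l,k)$ for which $\partial^ka^l$ may be nonzero. We assume that $V$ contains every $(l,0)$, and that $(l,k)\in V$ and $k'\le k$ imply $(l,k'),(0,k')\in V$.

We use formal power series in variables $z_v$ ($v\in V$) and $z_n$ ($n\in\mathbb N^d$). For a monomial $z^\beta$, let $\#\beta$ be its number of factors and $\langle\beta\rangle$ its number of factors $z_{(l,k)}$ with $l\ne0$. For $\delta\ge0$, the homogeneity $|\beta|_\delta$ is defined additively by
$$|z_{(l,k)}|_\delta=\alpha_l-\delta1_{l\ne0}+\sum_nk(n)(\eta-|n|),\qquad |z_n|_\delta=|n|-\eta .$$
This is the homogeneity of [BL] for noises of regularity $\alpha_l-\delta$.

We call $V$ *$\delta$-subcritical* if there are $\tau\in\mathbb R$ and $\sigma>0$ such that
$$\alpha_l-\delta1_{l\ne0}+\eta+\sum_nk(n)(\tau-|n|)-\tau\ge\sigma\quad\text{for all }(l,k)\in V.\tag{1}$$

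Call $\beta$ *populated* if it counts the nodes of a rooted tree of the following kind. A node $(l,k)\in V$ has $k(n)$ outgoing edges labelled $n$. A node $m\in\mathbb N^d$ is a leaf, and its incoming edge, if any, has a label $n<m$. A *vertex index* is a populated $\beta$ with all nodes in $V$. It is *composite* if $\#\beta\ge2$.

**Lemma 1.** Let $V$ be $\delta$-subcritical.

(a) Only finitely many populated $\beta$ have $|\beta|_\delta$ below any given bound.

(b) If $\alpha_l=\alpha$ for all $l\in L$, then $|\beta|_{\delta'}>\alpha-\delta'$ for all composite $\beta$ and $0\le\delta'\le\delta$.

*Proof.* For a vertex index, the left sides of (1) sum over the nodes to $|\beta|_\delta+\eta-\tau$. Hence $|\beta|_\delta\ge\tau-\eta+\sigma\#\beta$. Attaching a leaf $m$ by an edge $n<m$ adds $|m|-|n|\ge1$. This proves (a).

For (b), note that (1) holds with $\delta'$, and increase $\tau$ to $\alpha-\delta'+\eta$. The left side stays at least $\sigma$ for $k\ne0$ and is nonnegative for $k=0$. Sum again. ∎

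**Standing assumptions.** Fix $p\in[2,\infty]$ and $\delta>D/p$ such that $V$ is $\delta$-subcritical, and write $|\beta|=|\beta|_\delta$. Assume that $\delta$ is *nonresonant*: $|\beta|+\eta\ne|n|$ for all $n$ whenever $\langle\beta\rangle\ge1$. This excludes countably many $\delta$. Assume also that every composite $\beta$ satisfies:

- **(H1)** $|\beta|_0>-D/2$.
- **(H2)** $|\beta|_{D/p}>-D$.
- **(H3)** $|\beta|_0>\alpha_l$ for every $l\in L$ occurring in $\beta$.

Condition (H1) is the usual variance condition. It is imposed on $|\cdot|_0$, not on the homogeneity $|\cdot|$ of the model. Condition (H3) keeps the noise out of the counterterm. By Lemma 1(b), **all three conditions are automatic if all $\alpha_l$ equal some $\alpha\ge-D/2$**.

### 2.2. Models

For families $A=(A_v)_{v\in V}$ and $w=(w^{(n)})_{n\in O}$ of series without constant term, define
$$(S_wA)_{(l,k)}=\sum_{k'}\binom{k+k'}{k}A_{(l,k+k')}\,w^{k'},$$
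where $A_v=0$ for $v\notin V$. Then $S_wS_{w'}=S_{w+w'}$.

For $\pi=(\pi^{(n)})_{n\in\mathbb N^d}$, let $\Gamma_\pi$ be the algebra morphism with $z_v\mapsto(S_\pi z)_v$ and $z_n\mapsto z_n+\pi^{(n)}$. This is the exponential map written $\Gamma^*$ in [BL]. The structure group $G$ consists of the $\Gamma_\pi$ with
$$\pi^{(n)}=\sum_{m>n}\binom mn h^{m-n}z_m+\sum_\gamma\pi_\gamma^{(n)}z^\gamma .$$
Here $h\in\mathbb R^d$, and $\gamma$ runs over populated indices with $\langle\gamma\rangle\ge1$ and $|\gamma|+\eta>|n|$. Such maps act on all power series, and $\Gamma_\pi-\mathrm{id}$ strictly raises the homogeneity. Checking on generators gives
$$\Gamma_\pi\Gamma_f=\Gamma_{\pi+\Gamma_\pi f}.\tag{2}$$

We call a polynomial $c=\sum c_\gamma z^\gamma$ *admissible* if it is supported on populated $\gamma$ with $\langle\gamma\rangle\ge2$ and $|\gamma|_0\le0$. Then $|\gamma|_{\delta'}<0$ for every $\delta'>0$, as required in [BL]. In particular, the class of counterterms does not depend on $p$.

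For smooth $\xi$, the model $Z(\xi,c)$ of [BL] is defined recursively by
$$\Pi_x^-=\Gamma_{f_x}\Big(z_{(0,0)}+\sum_{l\in L}\xi_lz_{(l,0)}+c\Big),\qquad f_x^{(n)}=\tfrac1{n!}\partial^n\Pi_x-z_n,\tag{3}$$
$$\Pi_x=\sum_nz_n(\cdot-x)^n+\sum_{\langle\beta\rangle\ge1}z^\beta\,\big(1-T_x^{|\beta|+\eta}\big)K*\Pi^-_{x\beta}.\tag{4}$$
Here $T_x^\nu$ takes the Taylor polynomial at $x$ of degree $<\nu$. The coefficient $\Pi^-_{x\beta}$ involves only $\Pi_{x\gamma}$ with $\gamma<\beta$. If $\langle\beta\rangle=0$, it is a homogeneous polynomial in $\cdot-x$ of degree $|\beta|$.

These substitutions graft trees or replace leaves, so only populated indices occur. We estimate all components. (In [BL], the variables $z_n$ with $|n|<\tau$ are discarded outside the polynomial sector. This makes no difference when $\tau\le\min\mathfrak s_i$, as in all their examples. Otherwise we keep them.)

For completeness we recall the algebraic part of their theorem.

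**Lemma 2** [BL]. There are unique $\Gamma_{xy}=\Gamma_{\pi_{xy}}\in G$ with
$$\Pi_x=\Gamma_{xy}\Pi_y,\qquad\Pi_x^-=\Gamma_{xy}\Pi_y^-,\qquad\Gamma_{xy}\Gamma_{yy'}=\Gamma_{xy'}.\tag{5}$$

*Proof.* The noise-free components force $h=y-x$. For $\langle\beta\rangle\ge1$, the first identity reads
$$\sum_{|n|<|\beta|+\eta}\pi^{(n)}_{xy\beta}(\cdot-y)^n=\Pi_{x\beta}-\sum_{\langle\gamma\rangle\ge1}(\Gamma_{xy})_\beta^\gamma\,\Pi_{y\gamma}.\tag{6}$$
The matrix entries on the right involve only $\pi_{xy\beta'}$ with $\beta'<\beta$. Suppose the first identity holds below $\beta$. Then $\pi_{xy}+\Gamma_{xy}f_y=f_x$ below $\beta$, so (2) and (3) give the second identity at $\beta$. By (4), the right side of (6) is therefore a polynomial of degree $<|\beta|+\eta$. This determines $\pi_{xy\beta}$. Uniqueness gives the third identity. ∎

Put $\|a\|_{r,M}=\max_{|n|\le M}r^{|n|}\|\partial^na\|_\infty$. Let $\mathcal B_M$ be the set of smooth $\psi$ supported in $B(0,1)$ with $\|\psi\|_{1,M}\le1$. For compact $\mathfrak K$ and a sufficiently large fixed $M=M_\beta$, set
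$$\|Z\|_{\beta,\mathfrak K}=\sup_{x\in\mathfrak K,\,j\ge0,\,\psi\in\mathcal B_M}\Big(\frac{|\Pi^-_{x\beta}(\psi_x^{r_j})|}{r_j^{|\beta|}}+\frac{|\Pi_{x\beta}(\psi_x^{r_j})|}{r_j^{|\beta|+\eta}}\Big)+\sup_{x\ne y\in\mathfrak K,\,\gamma}\frac{|(\Gamma_{xy})^\gamma_\beta|}{|x-y|^{|\beta|-|\gamma|}}.$$

A *model* is a distribution-valued triple $(\Pi,\Pi^-,\Gamma)$ with $\Gamma_{xy}\in G$ that satisfies (5) and has finite seminorms. We also require that its noise-free components be as above, and that $\Pi_{x\beta}-K*\Pi^-_{x\beta}$ be a polynomial of degree $<|\beta|+\eta$ for $\langle\beta\rangle\ge1$. The seminorms of differences make the models a complete metric space.

### 2.3. Main results

Write $\|\cdot\|_t$ for the $L^t(\mathbb P)$ norm, and let
$$\omega(t)=D\,(1/p-1/t)_+ .$$
A random field has *range* $R$ if its restrictions to two sets are independent whenever their projections to $\mathbb R^I$ are more than $R$ apart.

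A *$p$-noise* is a sum $\xi_l=\sum_{i\ge0}\xi_{l,i}$ of smooth random fields with the following properties, for some $R,M_0,\theta>0$, all $t\in[1,\infty)$ and all $n$.

- **(N1)** The fields are centred and jointly stationary. For each $j$, the family $(\xi_{l,i})_{l\in L,\,i\ge j}$ has range $Rr_j$.
- **(N2)** $\|\partial^n\xi_{l,i}(0)\|_t\lesssim r_i^{\alpha_l-\omega(t)-|n|}$.
- **(N3)** $\|\xi_{l,i}(\psi^{r_j})\|_t\lesssim r_j^{\alpha_l-\omega(t)}(r_i/r_j)^\theta$ for $i\ge j$ and $\psi\in\mathcal B_{M_0}$.

It is *finite* if $\xi_{l,i}=0$ for large $i$. Below, $\rho$ is any smooth compactly supported function of integral one.

**Theorem A (removing the smoothness assumption).** Let $\xi$ be a $p$-noise. There are deterministic admissible counterterms $c^\varepsilon$, a random model $Z(\xi)$, and $\kappa>0$ such that, for all $\beta$, $\mathfrak K$ and $q<\infty$,
$$\big\|\,\|Z(\rho^\varepsilon*\xi,c^\varepsilon)-Z(\xi)\|_{\beta,\mathfrak K}\big\|_q\lesssim\varepsilon^\kappa .$$
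The limit depends neither on $\rho$ nor on the decomposition of $\xi$.

Next, let $\zeta=(\zeta_l)_{l\in L}$ be a stationary centred family of random signed measures on $\mathbb R^I$, with finite range. Assume only that its total variation on the unit cube $Q$ satisfies
$$\mathbb E\,|\zeta|(Q)^p<\infty,\qquad 2\le p<\infty .$$
Let $\zeta^\varepsilon(\varphi)=\varepsilon^{D/2}\int\varphi\big((\varepsilon^{\mathfrak s_i}y_i)_i\big)\,\zeta(dy)$. By the central limit theorem for finitely dependent fields, $\zeta^\varepsilon$ converges to a Gaussian white noise $W=(W_l)$ in finite-dimensional distributions.

To allow coloured limits, put $a_l=\alpha_l+D/2$ and let $H_l=\sum_{j\ge0}H_{l,j}$ be kernels on $\mathbb R^I$. We assume that $H_{l,j}$ is smooth, is supported in $B(0,r_j)$, satisfies $|\partial^nH_{l,j}|\lesssim r_j^{a_l-D-|n|}$, and for $j\ge1$ annihilates polynomials of degree $\le-a_l$. The Dirac mass has this form with $a_l=0$: telescope an approximate identity.

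**Theorem B (invariance principle).** The Gaussian noise $H*W$ is a $p$-noise. Let $\xi_l^\varepsilon=H_l*\rho^\varepsilon*\zeta_l^\varepsilon$. There are deterministic admissible $c^\varepsilon$ such that $Z(\xi^\varepsilon,c^\varepsilon)\to Z(H*W)$ in law in the space of models.

**Theorem C (optimality).** Take one noise, $H$ the Dirac mass and $\alpha=-D/2$. Let $\delta_c$ be the supremum of the $\delta$ for which $V$ is $\delta$-subcritical. Suppose $0<\delta_c\le D/2$, and put $p_c=D/\delta_c$.

(a) If $p>p_c$, Theorem B holds for every nonresonant $\delta\in(D/p,\delta_c)$, with no further hypothesis on the equation.

(b) There is a $\zeta$ as above with $\mathbb E|\zeta|(Q)^{p_c}<\infty$ such that $Z(\xi^\varepsilon,c^\varepsilon)$ is not tight for any $\delta<\delta_c$ and any admissible $c^\varepsilon$.

Solving (1) gives the following values.

| Equation | $D$ | $\delta_c$ | Optimal condition |
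|---|---|---|---|
| Generalised KPZ; nonlinear multiplicative heat equation | 3 | 1/2 | $p>6$ |
| $\Phi^4_2$ | 4 | 1 | $p>4$ |
| $\Phi^4_3$ | 5 | 1/2 | $p>10$ |
| Generalised parabolic Anderson, dimension 2 | 2 | 1 | $p>2$ |
| Generalised parabolic Anderson, dimension 3 | 3 | 1/2 | $p>6$ |

## 3. The effective force

In this section $\xi_l=\sum_i\xi_{l,i}$ is a finite sum of smooth functions. Subscripts $\ge j$ and $<j$ denote partial sums.

### 3.1. Counterterms

List the nodes of a composite $\beta$ as $v_1,\dots,v_\ell$. For $m=(m_1,\dots,m_\ell)\in(\mathbb N^d)^\ell$, put $|m|=\sum|m_i|$. Call $(\beta,m)$ *relevant* if $|\beta|_0+|m|\le0$. There are finitely many relevant pairs, and each has $\langle\beta\rangle\ge1$.

Let $A=(A_v)$ be a family of series with smooth coefficients and no constant term. We consider differential polynomials
$$C[A]=\sum_\beta C^\beta[A],\qquad C^\beta[A]=\sum_{m:\,(\beta,m)\text{ relevant}}C_{\beta,m}\prod_i\partial^{m_i}A_{v_i},$$
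with real coefficients that are symmetric under permutations of equal nodes.

Each such $C$ gives a counterterm in (3). Following [BL], let $\boldsymbol\partial_i$ be the derivation with
$$\boldsymbol\partial_iz_n=(n_i+1)z_{n+e_i},\qquad\boldsymbol\partial_iz_{(l,k)}=\sum_{n\in O}(k(n)+1)\,z_{(l,k+e_n)}\,\boldsymbol\partial_iz_n .$$
It raises the homogeneity by $\mathfrak s_i$ and preserves $\langle\cdot\rangle$ and populatedness. For every polynomial $P$ we have $\partial_i(\Gamma_{f_x}P)=\Gamma_{f_x}\boldsymbol\partial_iP$. Indeed, both sides obey the Leibniz rule and they agree on generators. Hence
$$c:=\sum_{\beta,m}C_{\beta,m}\prod_i\boldsymbol\partial^{m_i}z_{v_i}\quad\text{satisfies}\quad\Gamma_{f_x}c=C[S_{f_x}z].\tag{7}$$
This $c$ is admissible provided $C^\beta=0$ whenever $\langle\beta\rangle=1$.

For smooth $g=(g_l)_{l\in L}$, let $U_g$ replace $A_{(0,k)}$ by $A_{(0,k)}+\sum_lg_lA_{(l,k)}$ and leave the other components unchanged. It commutes with $S_w$. Moreover,
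$$C[U_gA]=C[A].\tag{8}$$
To see this, suppose a composite $\beta$ with $|\beta|_0\le0$ contains $(0,k)$, and $(l,k)\in V$ for some $l\in L$. Replacing that node by $(l,k)$ gives a composite $\beta'$ with $|\beta'|_0\le\alpha_l$, contradicting (H3). So $C$ does not involve any component changed by $U_g$.

### 3.2. The recursion over scales

Write $\mathbf K_jF=(\frac1{n!}\partial^nK_j*F)_{n\in O}$ and
$$B_j[A]=A_{(0,0)}+\sum_{l\in L}\xi_{l,\ge j}A_{(l,0)}+C[A].$$
The *effective force* $F_j[A]$ is the series without constant term that solves
$$F=B_j\big[S_{\mathbf K_{\ge j}F}A\big].\tag{9}$$
It exists and is unique, because each coefficient on the right involves only strictly lower coefficients of $F$.

By (8), $B_j=B_{j+1}\circ U_{\xi_{\cdot,j}}$. Uniqueness in (9) therefore gives
$$F_j[A]=F_{j+1}[A'],\qquad A'=U_{\xi_{\cdot,j}}\,S_{\mathbf K_jF_j[A]}\,A.\tag{10}$$

Iterating (9) gives $F_j[A]=\sum_\beta F_j^\beta[A_{v_1},\dots,A_{v_\ell}]$, summed over vertex indices. Each $F_j^\beta$ is a continuous multilinear map on smooth functions, which we take symmetric in equal nodes. Thus, if $A_v=\sum_\gamma A_{v,\gamma}z^\gamma$, then
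$$(F_j[A])_\beta=\sum_{\beta'}\ \sum_{\gamma_1+\dots+\gamma_\ell=\beta}F_j^{\beta'}[A_{v_1,\gamma_1},\dots,A_{v_\ell,\gamma_\ell}].\tag{11}$$
Here $v_1,\dots,v_\ell$ are the nodes of the vertex index $\beta'$, and the sum is finite.

Three properties follow from the recursion.

- $F_j^\beta$ is *$r_j$-local*: $F_j^\beta[a](y)$ depends only on the restrictions of $a$ and $\xi_{\cdot,\ge j}$ to $B(y,\Lambda r_j)$, where $\Lambda$ depends only on $\beta$.
- If $\langle\beta\rangle=0$, then $F_j^\beta$ involves neither $\xi$ nor $C$.
- For composite $\beta$, $F_j^\beta[a]\to C^\beta[a]$ locally uniformly as $j\to\infty$. Every other term contains a convolution of a smooth function with $K_{\ge j}$, and $\|K_{\ge j}\|_{L^1}\lesssim r_j^\eta$.

With $G_j^\beta=F_j^\beta-F_{j+1}^\beta$, we obtain for composite $\beta$
$$F_j^\beta=C^\beta+\sum_{i\ge j}G_i^\beta=F_0^\beta-\sum_{i<j}G_i^\beta.\tag{12}$$

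### 3.3. Choice of the constants

Let $P$ be a local multilinear map with arguments indexed by the nodes of $\beta$, and suppose it commutes with translations. Define
$$\mu_m(P)=P\Big[\frac{y^{m_1}}{m_1!},\dots,\frac{y^{m_\ell}}{m_\ell!}\Big](0),\qquad(\operatorname{Loc}P)[a]=\sum_{m:\,(\beta,m)\text{ relevant}}\mu_m(P)\prod_i\partial^{m_i}a_i .$$
Note that $\operatorname{Loc}C^\beta=C^\beta$.

For a finite $p$-noise, we impose the BPHZ condition
$$\operatorname{Loc}\mathbb EF_0^\beta=0\quad\text{for all composite }\beta.\tag{13}$$
Since $F_0^\beta-C^\beta$ involves only $C^{\beta'}$ with $\#\beta'<\#\beta$, this determines $C$ uniquely from the law of the total noise $\xi$.

If $\langle\beta\rangle=1$, then by induction $F_0^\beta-C^\beta$ is linear in the centred noise, so $C^\beta=0$. Thus the counterterm (7) is admissible. We write $Z(\xi)$ for $Z(\xi,c)$ with this choice.

## 4. The stochastic estimate

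For a multilinear map $P$, put
$$[P]_{x,r,M}=\sup\Big\{\Big|\int\psi_x^r\,P[a]\Big|:\ \psi\in\mathcal B_M,\ \|a_i\|_{r,M}\le1\Big\}.$$

A *test function at $(x,r)$* is a function $\varphi$ supported in $B(x,\Lambda r)$, for a constant $\Lambda$, with $\|\varphi\|_{r,M}\lesssim r^{-|\mathfrak s|}$. By a partition of unity, it is a bounded combination of boundedly many $\psi_y^r$ with $\psi\in\mathcal B_M$ and $|y-x|\lesssim r$. The centres $y$ can be taken from a fixed grid. If $P$ is $r$-local, inserting cutoffs shows that its arguments need only be bounded on a ball of radius comparable to $r$. We use both facts without further comment.

We also use the following form of Taylor's theorem. Let $s\le r$, and suppose $|\partial^na|\le r^{-|n|}$ on $B(y,\Lambda r)$ for sufficiently many $n$. Let $b$ be the least degree $|m|$ with $|m|\ge\nu$. Then
$$|\partial^n(a-T_y^\nu a)|\lesssim s^{-|n|}(s/r)^b\quad\text{on }B(y,\Lambda s).\tag{14}$$

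**Lemma 3.** Let $P$ be an $r$-local continuous multilinear map on smooth functions. For each $M$ there is $M'$, independent of $r$ and $q$, such that the following hold.

(a) Suppose $P$ is random, $q\ge1$, and $\|\int\psi_x^rP[a]\|_q\le1$ for all $x$ and all deterministic $\psi\in\mathcal B_M$ and $\|a_i\|_{r,M}\le1$. Then $\|[P]_{x,r,M'}\|_q\lesssim1$.

(b) If $P$ commutes with translations, then $|P[a](x)|\lesssim[P]_{x,r,M}\prod_i\|a_i\|_{r,M'}$.

*Proof.* Rescale to $r=1$ and $x=0$.

(a) Cut off the $a_i$ and expand them and $\psi$ in Fourier modes $\phi_k$ on a large box. For a fixed cutoff $\chi$, we get
$$[P]_{0,1,M'}\lesssim\sum_{k_0,\dots,k_\ell}\prod_i(1+\|k_i\|)^{-N}\,\Big|\int\chi\phi_{k_0}\,P[\chi\phi_{k_1},\dots,\chi\phi_{k_\ell}]\Big|,$$
with $N$ as large as we wish if $M'$ is large. The $L^q$ norms of the integrals grow polynomially in the $k_i$, with degree determined by $M$. Now apply Minkowski's inequality.

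(b) Translation invariance gives the Leibniz rule for $\partial^n(P[a])$. So all derivatives of $P[a]$ up to any fixed order satisfy the claimed bound when tested against $\mathcal B_M$. Let $\chi$ be a cutoff in $B(0,1)$ with $\chi(0)=1$. Integration by parts shows that the Fourier coefficients of $\chi P[a]$ are summable, with the same bound. ∎

Choose $0<\kappa<\min(\theta,\,1,\,\delta-D/p)$ so that, for all composite $\beta$ and all $m$,
$$|\beta|_\kappa>-\tfrac D2,\qquad|\beta|_{\kappa+D/p}>-D,\qquad|\beta|_0+|m|>0\ \Rightarrow\ |\beta|_\kappa+|m|>0.\tag{15}$$
These conditions are automatic when $|\beta|_\delta>0$. For the finitely many other $\beta$, they hold for small $\kappa$ by (H1) and (H2). For a vertex index $\beta$, define
$$h_q(\beta)=\min\big\{|\beta|_\kappa,\ |\beta|_{\kappa+D/p}+D/q\big\}.$$
This is nonincreasing in $q$. If $\langle\beta\rangle\ge1$, it equals $|\beta|_{\kappa+\omega(q\langle\beta\rangle)}$.

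**Proposition 4.** Let $\xi$ be a finite sum satisfying (N1). Suppose it satisfies (N2) and (N3) with the right sides multiplied by $r_i^{-\kappa}$. Choose $C$ by (13). Then for each vertex index $\beta$ there is $M$ such that, for all $q\in[1,\infty)$,
$$\big\|[F_j^\beta]_{x,r_j,M}\big\|_q\lesssim r_j^{h_q(\beta)}.\tag{16}$$
The bound is uniform in $x$, $j$ and the number of nonzero scales.

*Proof.* By Lemma 3(a), it suffices to bound $\int\psi_x^{r_j}F_j^\beta[a]$ for deterministic normalised $\psi$ and $a$. We induct on $\#\beta+\langle\beta\rangle$, increasing $M$ finitely many times at each step.

If $\#\beta=1$, then $F_j^\beta[a]$ is $a$ or $a\,\xi_{l,\ge j}$. The bound follows by summing (N3) over $i\ge j$, since $\kappa<\theta$. Now let $\beta$ be composite and write $h_q=h_q(\beta)$.

**Step 1: one increment at its own scale.** We claim that
$$\big\|[G_i^\beta]_{x,r_i,M}\big\|_q\lesssim r_i^{h_q}\quad\text{for all }q\ge1.\tag{17}$$

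Apply (10) and (11) with $A_v=z_va_v$, and polarise. After the term $F_{i+1}^\beta[a]$ cancels, $G_i^\beta[a]$ is a finite sum of terms $F_{i+1}^{\beta'}[A'_{v_1,\gamma_1},\dots]$. Each argument is a sum of products of the following factors:

- one of the functions $a$;
- at most one noise $\xi_{l,i}$;
- any number of factors $\partial^nK_i*F_i^\gamma[a]$.

Every remaining term contains at least one factor of the last two kinds. Hence $\beta'$ and all the $\gamma$ precede $\beta$ in the induction.

Let $t=q\langle\beta\rangle$. Measure $F^\gamma$ in $L^{t/\langle\gamma\rangle}$, $F^{\beta'}$ in $L^{t/\langle\beta'\rangle}$, and each noise factor in $L^t$. Factors without noise are deterministic. The numbers of noises add up to $\langle\beta\rangle$, so Hölder's inequality gives a bound in $L^q$. (If $\langle\beta\rangle=0$, everything is deterministic and the subscripts below play no role.)

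The local $\|\cdot\|_{r_i,M}$ norm of $\xi_{l,i}$ contributes $r_i^{\alpha_l-\kappa-\omega(t)}$, by (N2) and Sobolev embedding. That of $\partial^nK_i*F_i^\gamma[a]$ contributes $r_i^{\eta-|n|+|\gamma|_{\kappa+\omega(t)}}$, by induction. The outer map contributes $r_i^{|\beta'|_{\kappa+\omega(t)}}$. By the definition of the homogeneity, these exponents add up to $|\beta|_{\kappa+\omega(t)}=h_q$. This proves (17).

**Step 2: fluctuations.** We may assume $\langle\beta\rangle\ge1$. Since $h_q$ is constant for $q\le p/\langle\beta\rangle$, we may also assume $q\ge\min(2,p/\langle\beta\rangle)$.

Let $r=r_j$ and $s=r_i$ with $i\ge j$, and put $X_i=\int\psi_x^rG_i^\beta[a]$. Split $\psi_x^r$ by a partition of unity on a grid of scale $s$. Group together the cells with the same projection to $\mathbb R^I$. This writes $X_i$ as a sum of $O((r/s)^D)$ variables. By (17), each has $L^q$ norm $O((s/r)^Ds^{h_q})$, and likewise for the exponent $2$. By locality and (N1), they split into a bounded number of independent families.

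For independent centred variables and $q\ge2$, Rosenthal's inequality [Ro] states that
$$\Big\|\sum Y_k\Big\|_q\lesssim\Big(\sum\|Y_k\|_2^2\Big)^{1/2}+\Big(\sum\|Y_k\|_q^q\Big)^{1/q}.$$
For $1\le q\le2$ the inequality holds without the first term [vBE]. Therefore
$$\|X_i-\mathbb EX_i\|_q\lesssim1_{q>2}\,r^{h_2}(s/r)^{h_2+D/2}+r^{h_q}(s/r)^{h_q+D-D/q}.$$
For $q\ge2$, (15) gives
$$h_q+D-D/q=\min\big\{|\beta|_\kappa+D-D/q,\ |\beta|_{\kappa+D/p}+D\big\}>0 .$$
In particular $h_2+D/2>0$. For $p/\langle\beta\rangle\le q<2$, the same exponent equals $|\beta|_{\kappa+D/p}+D>0$.

We can thus sum over $i\ge j$, using $h_2\ge h_q$ when $q>2$. By (12),
$$\Big\|\int\psi_x^r\,(F_j^\beta-\mathbb EF_j^\beta)[a]\Big\|_q\lesssim r^{h_q}.$$

**Step 3: the expectation.** Put $\bar G_i=\mathbb EG_i^\beta$. By (12) and (13),
$$\mathbb EF_j^\beta=\sum_{i\ge j}(1-\operatorname{Loc})\bar G_i-\sum_{i<j}\operatorname{Loc}\bar G_i.\tag{18}$$
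The map $\bar G_i$ is $r_i$-local and commutes with translations. So (17) and Lemma 3(b) give
$$|\bar G_i[a](y)|\lesssim r_i^{h_1}\prod_k\|a_k\|_{r_i,M},\qquad|\mu_m(\bar G_i)|\lesssim r_i^{h_1+|m|}.$$

For the first sum in (18), let $b$ be the least $|m|$ with $|\beta|_0+|m|>0$. By (15), $h_1+b>0$. Expand each $a_k$ around $y$ to degree $<b$. The products of Taylor monomials of total degree $<b$ give exactly $(\operatorname{Loc}\bar G_i)[a](y)$. By (14), all other terms are $O(r_i^{h_1}(r_i/r_j)^b)$. Their sum over $i\ge j$ is $O(r_j^{h_1})$.

For the second sum, every relevant $(\beta,m)$ has $\langle\beta\rangle\ge1$. Hence $h_1+|m|\le|\beta|_\kappa+|m|<0$, and
$$\sum_{i<j}r_i^{h_1+|m|}\,r_j^{-|m|}\lesssim r_j^{h_1}.$$
Thus $|\mathbb EF_j^\beta[a]|\lesssim r_j^{h_1}\le r_j^{h_q}$, which completes the induction. ∎

For compact $\mathfrak K$, define
$$\mathcal X_{\beta,\mathfrak K}=\sup_{j,\,x\in\mathfrak K}r_j^{-|\beta|}[F_j^\beta]_{x,r_j,M},\qquad\mathcal Y_{n,\mathfrak K}=\sup_{l,\,j,\,x\in\mathfrak K}r_j^{|n|+\delta-\alpha_l}|\partial^n\xi_{l,j}(x)|.$$

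**Corollary 5.** Under the hypotheses of Proposition 4, all moments of $\mathcal X_{\beta,\mathfrak K}$ and $\mathcal Y_{n,\mathfrak K}$ are bounded uniformly in the number of scales.

*Proof.* The case $\langle\beta\rangle=0$ is deterministic. Otherwise $h_q(\beta)-|\beta|\ge\delta-\kappa-D/p>0$ for every $q$. At scale $r_j$, the supremum over $x$ reduces to $O(r_j^{-|\mathfrak s|})$ grid points. Hence
$$\mathbb E\,\mathcal X_{\beta,\mathfrak K}^q\lesssim\sum_jr_j^{\,q(\delta-\kappa-D/p)-|\mathfrak s|},$$
which is finite for large $q$. The same argument applies to $\mathcal Y$, using Sobolev embedding. ∎

## 5. From the effective force to the model

This section is deterministic. Let $\xi$ be a finite sum of smooth functions. Let $C$ be as in Section 3.1, with arbitrary coefficients, and let $c$ be given by (7).

**Proposition 6.** The seminorm $\|Z(\xi,c)\|_{\beta,\mathfrak K}$ is bounded by a polynomial in finitely many of the quantities $\mathcal X$ and $\mathcal Y$. The polynomial does not depend on $\xi$, $C$ or the number of scales.

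*Proof.* In this proof, $\lesssim$ allows such a polynomial factor. Fix $x$ and put
$$u_j=\Pi_x-K_{\ge j}*\Pi_x^-,\qquad g_j^{(n)}=\tfrac1{n!}\partial^nu_j-z_n .$$
Then $f_x=g_j+\mathbf K_{\ge j}\Pi_x^-$ on $O$. By (3) and (7), $\Pi_x^-=B_0[S_{f_x}z]$. Using (8) and uniqueness in (9), we get
$$\Pi_x^-=F_j[A],\qquad A=U_{\xi_{\cdot,<j}}\,S_{g_j}\,z.\tag{19}$$

We prove two bounds by induction on $\beta$ in the componentwise order, for all $j$, $n$ and $\Lambda$:
$$|\Pi^-_{x\beta}(\varphi)|\lesssim r_j^{|\beta|}\quad\text{for test functions }\varphi\text{ at }(x,r_j),\tag{20}$$
$$|\partial^nu_{j,\beta}|\lesssim r_j^{|\beta|+\eta-|n|}\quad\text{on }B(x,\Lambda r_j).\tag{21}$$

*Proof of (20).* Since $\alpha_l-\delta<0$, we have $|\partial^n\xi_{l,<j}|\lesssim r_j^{\alpha_l-\delta-|n|}$ locally. The coefficient $A_{v,\gamma}$ involves only $u_{j,\gamma'}$ with $\gamma'<\gamma$. So for $\gamma\le\beta$, the induction hypothesis (21) bounds its local $\|\cdot\|_{r_j,M}$ norm by $r_j^{|\gamma|-|z_v|}$.

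Expand (19) using (11). Each term is bounded by $r_j$ to the power
$$|\beta'|+\sum_k(|\gamma_k|-|z_{v_k}|)=|\beta|.$$

*Proof of (21).* If $\langle\beta\rangle=0$, then $u_{j,\beta}$ is either a monomial $(\cdot-x)^m$, or $-K_{\ge j}$ convolved with a homogeneous polynomial in $\cdot-x$ of degree $|\beta|$. The bound is immediate in both cases.

Otherwise let $\nu=|\beta|+\eta$. By (4),
$$u_{j,\beta}=\sum_{i<j}(1-T_x^\nu)K_i*\Pi^-_{x\beta}-\sum_{i\ge j}T_x^\nu K_i*\Pi^-_{x\beta}.$$
By (20), $|\partial^mK_i*\Pi^-_{x\beta}|\lesssim r_i^{\nu-|m|}$ on $B(x,\Lambda r_i)$ for all $m$. Let $b$ be the least degree with $b\ge\nu$. Nonresonance gives $b>\nu$. By (14), on $B(x,\Lambda r_j)$,
$$r_j^{|n|}|\partial^nu_{j,\beta}|\lesssim\sum_{i<j}r_i^\nu(r_j/r_i)^b+\sum_{i\ge j}\sum_{|m|<\nu}r_i^{\nu-|m|}r_j^{|m|}\lesssim r_j^\nu .$$

*The bound on $\Pi$.* If $\varphi$ is a test function at $(x,r_j)$, so is $r_j^{-\eta}K_{\ge j}(-\,\cdot)*\varphi$. Thus (20) and (21) give $|\Pi_{x\beta}(\varphi)|\lesssim r_j^{|\beta|+\eta}$.

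*The bound on $\Gamma$.* This is the three-point argument of [LOTT]. By multiplicativity, it suffices to prove
$$|\pi^{(n)}_{xy\beta}|\lesssim|x-y|^{|\beta|+\eta-|n|}.$$
This is clear for the polynomial coefficients. If it holds below $\beta$, then the matrix entries in (6) are $\lesssim|x-y|^{|\beta|-|\gamma|}$.

Choose a dyadic $r\le1$ comparable to $|x-y|$, with constants depending on $\mathfrak K$. Choose $\psi$ whose $m$-th moment is $1_{m=n}$ for all $|m|<|\beta|+\eta$. Then $\psi_y^r$ is a test function at both $(x,r)$ and $(y,r)$. Testing (6) with it gives $r^{|n|}|\pi^{(n)}_{xy\beta}|\lesssim r^{|\beta|+\eta}$. ∎

Differences of models need no separate induction. Let $P(\lambda)$ be a polynomial of bounded degree with values in a seminormed space. Lagrange interpolation bounds its coefficients and gives, for $0<e\le1$,
$$\|P(1)-P(0)\|\lesssim e\sup_{|\lambda|\le1/e}\|P(\lambda)\|.\tag{22}$$

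**Corollary 7.** The map $(\xi,C)\mapsto Z(\xi,c)$ is continuous from smooth noises, with the $C^\infty_{\rm loc}$ topology, and coefficients $C_{\beta,m}$ to the space of models.

*Proof.* Put all of $\xi$ in the scale $i=0$. Up to a fixed loss of derivatives in the norms $\|\cdot\|_{r_j,M}$, the operator $\partial^nK_{\ge j}*$ has norm $O(r_j^{\eta-|n|})$. Likewise $C^\beta$ has norm $O(r_j^{|\beta|_0})$, which is $O(r_j^{|\beta|})$.

By (9), each $\mathcal X$ and $\mathcal Y$ is therefore bounded in terms of $C$ and finitely many local norms of $\xi$. By Proposition 6, so is each model seminorm. Each model component is a polynomial in $(\xi,C)$. Applying (22) along lines shows that it is locally Lipschitz. ∎

## 6. Proofs of the theorems

**Lemma 8.** Let $\xi$ and $\xi'$ be finite sums that jointly satisfy (N1), and let $0<\varepsilon\le1$. Suppose $\xi$ satisfies (N2) and (N3), and $\xi'-\xi$ satisfies them with the right sides multiplied by $(\varepsilon/r_i)^\kappa$. Then
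$$\big\|\,\|Z(\xi')-Z(\xi)\|_{\beta,\mathfrak K}\big\|_q\lesssim\varepsilon^\kappa .$$

*Proof.* The noises $\xi+\lambda(\xi'-\xi)$ with $|\lambda|\le\varepsilon^{-\kappa}$ satisfy the hypotheses of Proposition 4 uniformly. By Corollary 5 and Proposition 6, their model seminorms are uniformly bounded in $L^q$. The constants defined by (13) are polynomials in $\lambda$. Hence so are the $\beta$-components of the model, with degree bounded in terms of $\beta$. Apply (22). ∎

### Proof of Theorem A

Let $\xi^{[N]}=\sum_{i\le N}\xi_{\cdot,i}$. Lemma 8 applies to $\xi^{[N]}$ and $\xi^{[N+1]}$ with $\varepsilon=r_N$. So $Z(\xi^{[N]})$ converges almost surely to a model $Z(\xi)$, and
$$\big\|\,\|Z(\xi^{[N]})-Z(\xi)\|_{\beta,\mathfrak K}\big\|_q\lesssim r_N^\kappa.\tag{23}$$
In particular, the series defining $\xi$ converges in the sense of distributions.

Given $\varepsilon\le1$, choose $N$ with $r_{N+1}<\varepsilon\le r_N$. Decompose $\xi'=\rho^\varepsilon*\xi$ as
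$$\xi'_{l,i}=\rho^\varepsilon*\xi_{l,i}\quad(i<N),\qquad\xi'_{l,N}=\rho^\varepsilon*\xi_{l,\ge N}.$$
The pair $(\xi^{[N]},\xi')$ satisfies (N1) with a larger $R$.

For $i<N$, the difference $\xi'_{l,i}-\xi_{l,i}$ gains a factor $\varepsilon/r_i$ in (N2), by the mean value theorem. It gains a factor $\varepsilon/r_j\le\varepsilon/r_i$ in (N3), by moving the mollifier onto the test function and increasing $M_0$ by a fixed amount.

For $i=N$, summing (N3) over the scales $\ge N$ shows that $\xi'_{l,N}$ satisfies both (N2) and (N3). No gain is needed there, since $\varepsilon/r_N\ge1/2$.

Lemma 8 and (23) now give the claimed estimate, with $c^\varepsilon$ defined by (13) and (7). The limit $Z(\xi)$ was defined without $\rho$, and $Z(\rho^\varepsilon*\xi)$ does not depend on the decomposition. So the limit depends on neither. ∎

### Proof of Theorem B

**Step 1: a centred truncation that is rarely visible.** Let $\Theta=\varepsilon^{-D/p}$ and $Y=|\zeta|(B(0,2))\in L^p$. Set
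$$\bar\zeta(dy)=1\{|\zeta|(B(y,1))\le\Theta\}\,\zeta(dy).$$
Then $|\bar\zeta|(Q)\le\min(Y,\Theta)$, and $\bar\zeta=\zeta$ on $Q$ if $Y\le\Theta$. The means $m_l=\mathbb E\bar\zeta_l(Q)$ satisfy
$$|m_l|\le\mathbb E[Y1_{Y>\Theta}]=o(\Theta^{1-p}).$$

Let $\mathcal P_l$ be Poisson point processes of intensity $|m_l|/\Theta$, independent of each other and of $\zeta$. Put
$$\tilde\zeta_l=\bar\zeta_l-\operatorname{sgn}(m_l)\,\Theta\,\mathcal P_l .$$
This field is stationary and centred, and its range is bounded uniformly in $\varepsilon$. Moreover,
$$\mathbb P(\tilde\zeta\ne\zeta\text{ on }Q)=o(\Theta^{-p})=o(\varepsilon^D),\qquad\big\||\tilde\zeta|(Q)\big\|_t\lesssim\Theta^{(1-p/t)_+}=\varepsilon^{-\omega(t)}.\tag{24}$$

Let $\tilde\xi^\varepsilon=H*\rho^\varepsilon*\tilde\zeta^\varepsilon$. By a union bound over $O(\varepsilon^{-D})$ cubes, $\tilde\xi^\varepsilon=\xi^\varepsilon$ on any fixed compact set with probability tending to one.

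**Step 2: $\tilde\xi^\varepsilon$ is a finite $p$-noise, uniformly in $\varepsilon$.** Let $\varepsilon\le r\le1$. Let $\varphi$ be a function on $\mathbb R^I$, supported in a ball of radius $O(r)$, with $|\varphi|\le r^{-D}$. Split $\tilde\zeta^\varepsilon(\varphi)$ over cubes of scale $\varepsilon$. For $t\ge2$, Rosenthal's inequality and (24) give
$$\|\tilde\zeta^\varepsilon(\varphi)\|_t\lesssim r^{-D/2}+r^{-D/2-\omega(t)}(\varepsilon/r)^{D/2-D/t-\omega(t)}\lesssim r^{-D/2-\omega(t)}.\tag{25}$$
The exponent of $\varepsilon/r$ is nonnegative because $p,t\ge2$. For $t<2$, use the bound at $t=2$.

With $r_{J+1}<\varepsilon\le r_J$, take the pieces $H_{l,i}*\rho^\varepsilon*\tilde\zeta_l^\varepsilon$ for $i<J$, and $H_{l,\ge J}*\rho^\varepsilon*\tilde\zeta^\varepsilon_l$ for $i=J$. Property (N1) is clear.

Let $b_l$ be the least degree on $\mathbb R^I$ exceeding $-a_l$, and put $\theta=\min_l(a_l+b_l)>0$. Let $\varphi$ be a test function on $\mathbb R^I$ at scale $r_j$, and let $i\ge j$. By (14) and the vanishing moments, $H_{l,i}*\varphi$ is $r_j^{a_l}(r_i/r_j)^\theta$ times a test function at scale $r_j$. These factors are summable in $i$, which handles the last piece. Since $\alpha_l=a_l-D/2$, (25) now gives (N2) and (N3).

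White noise also satisfies (25). So the same argument shows that $H*W=\sum_iH_{\cdot,i}*W$ is a $p$-noise.

**Step 3: the limit.** Fix $N$. For small $\varepsilon$, we have $(\tilde\xi^\varepsilon)^{[N]}=H_{\cdot,\le N}*\rho^\varepsilon*\tilde\zeta^\varepsilon$. By (N2), all local smooth norms of these fields have uniformly bounded moments of every order. Together with the central limit theorem and (24), this shows that they converge in law in $C^\infty_{\rm loc}$ to $(H*W)^{[N]}$.

The constants (13) are, recursively, expectations of continuous polynomial functionals of these fields. They converge by uniform integrability. Corollary 7 then gives
$$Z\big((\tilde\xi^\varepsilon)^{[N]}\big)\to Z\big((H*W)^{[N]}\big)\quad\text{in law}.$$
The bound (23) holds for $H*W$ and, uniformly in $\varepsilon$, for $\tilde\xi^\varepsilon$. Test against bounded Lipschitz functions, and let first $\varepsilon\to0$ and then $N\to\infty$. This gives $Z(\tilde\xi^\varepsilon)\to Z(H*W)$ in law.

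Finally, let $c^\varepsilon$ be the deterministic counterterm of $\tilde\xi^\varepsilon$. Since $K$ has compact support, each model seminorm involves the noise only on a fixed compact set. By Step 1,
$$\|Z(\xi^\varepsilon,c^\varepsilon)-Z(\tilde\xi^\varepsilon,c^\varepsilon)\|_{\beta,\mathfrak K}=0$$
with probability tending to one. This proves the theorem for the untruncated noise. ∎

### Proof of Theorem C

Part (a) follows from Theorem B, since Lemma 1(b) gives (H1)–(H3).

For (b), let $\zeta$ have atoms at the points of a unit-intensity Poisson process. Give them independent symmetric weights $w$ with
$$\mathbb P(|w|>t)=t^{-p_c}(\log t)^{-2}\quad\text{for large }t.$$
Then $\zeta$ is stationary and centred, has finite range, and satisfies $\mathbb E|\zeta|(Q)^{p_c}<\infty$.

Fix $\delta<\delta'<\delta_c$. The ball $B(0,1/\varepsilon)\subset\mathbb R^I$ contains of order $\varepsilon^{-D}$ disjoint cubes of a fixed size, chosen large compared with the support of $\rho$. Call a cube *good* if it contains exactly one atom, that atom lies within distance one of its centre, and its weight satisfies $|w|>\varepsilon^{-\delta'}$.

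The cubes are good independently, each with probability $\gtrsim\varepsilon^{\delta'p_c}|\log\varepsilon|^{-2}$. Since $\delta'p_c<D$, a good cube exists with probability tending to one.

Near the corresponding rescaled point $x$, we have $\xi^\varepsilon=\varepsilon^{D/2}w\,\rho^\varepsilon(\cdot-x)$. Test this against $\rho^\varepsilon(\cdot-x)$, multiplied by a normalised bump in the coordinates outside $I$. The result has size $\gtrsim\varepsilon^{-D/2-\delta'}$.

For $z^\beta=z_{(l,0)}$ we have $|\beta|=-D/2-\delta$, and $\Pi^-_{x\beta}=\xi^\varepsilon$ for every admissible counterterm. Hence, with probability tending to one,
$$\|Z(\xi^\varepsilon,c^\varepsilon)\|_{\beta,B(0,1)}\gtrsim\varepsilon^{\delta-\delta'}\to\infty .$$
So the models are not tight. ∎
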